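\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}

\newcommand{\mc}[1]{{\mathcal{#1}}}
\newcommand{\mf}[1]{{\mathfrak{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\DeclareMathOperator{\essran}{ess\,ran}
\DeclareMathOperator*{\LIM}{LIM}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{flushleft}
{\Large\bf Functional Calculus for weakly definitizable tuples of self-adjoint linear relations on Krein spaces}
\\[6mm]
{\small\textbf{Abstract}: We extend the functional calculus of Kaltenb\"ack and Pruckner to commuting tuples of self-adjoint linear relations, with an ideal $I$ in place of one definitizing function. The functions live on the Taylor spectrum. They are bounded and measurable off the variety of $I$, and holomorphic modulo $I$ near it. This variety may have any dimension. We prove that the calculus exists, with its natural bound, if and only if $I$ consists of weakly definitizing functions. Already for one bounded operator this condition is strictly weaker than definitizability. The calculus is continuous and satisfies a spectral mapping theorem.}
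\end{flushleft}

\section{Introduction}

A self-adjoint operator $A$ on a Krein space $\mc K$ need not have more than a holomorphic functional calculus. Langer \cite{La} showed that it has a spectral function as soon as $\rho(A)\ne\emptyset$ and $q(A)$ is nonnegative for some polynomial $q\neq0$. Jonas \cite{Jo} obtained this from a functional calculus, and Dijksma and de Snoo \cite{DS} treated linear relations. A calculus for Borel functions with expansions at the critical points can be found in \cite{GGH}. Our starting point is the main result of Kaltenb\"ack and Pruckner \cite[Theorem 7.19]{KP}. For a self-adjoint relation $A$ with a real definitizing rational function $q$, they construct a $*$-homomorphism from an algebra $\mc F(q,A)$ into the bicommutant $A''$. Its elements are the functions $s+gq$, with $s$ rational and $g$ bounded and measurable, and their values at the zeros of $q$ are jets.

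This theorem has since been carried over to several bounded operators. In \cite{Ka1} and \cite{KS} each of the operators is definitizable. Kaltenb\"ack \cite{Ka2} considered normal operators with definitizing polynomials in two variables, and the ideal $I$ which these generate. For general $I$ he obtained a homomorphism on an algebra of formal expressions. To get a calculus of functions he assumed $I$ to be zero-dimensional, so that its variety is finite. Jointly definitizable tuples of bounded operators are the subject of the thesis \cite{Is}. We know of no such calculus of functions for a variety of positive dimension, and of none for tuples of relations.

Here we remove both restrictions and determine the exact hypothesis. Let $A=(A_1,\dots,A_n)$ be commuting self-adjoint relations with non-empty resolvent sets, and let $I$ be generated by arbitrary real rational functions $q_1,\dots,q_m$. Our algebra $\mc F(I,A)$ consists of the functions on the Taylor spectrum which are \emph{locally} of the form
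\[
 h+g_1q_1+\dots+g_mq_m,\qquad h\text{ holomorphic},\quad g_j\text{ bounded and measurable}.
\]
We call $q$ \emph{weakly definitizing} if for each $x\in\mc K$ there is a bounded nonnegative operator $P$ commuting with $A$ such that
\[
 |[q(A)x,y]|^2\le[Py,y]\quad\text{for all }y\in\mc K.
\]
Our main result, Theorem \ref{main}, gives a $*$-homomorphism $\mc F(I,A)\to A''$ whenever the $q_j$ are weakly definitizing. Conversely, they must be so if there is any homomorphic extension of the rational calculus which is bounded in terms of the values of the $g_j$ on the real spectrum. Thus every tuple has a largest ideal for which such a calculus exists.

Definitizing functions are weakly definitizing, so the calculi of \cite{KP} and \cite{Ka2} are special cases. For $I=\{0\}$ one gets Taylor's holomorphic calculus \cite{Ta2}. Even for $n=1$ the theorem covers more operators than \cite{KP}, and for some definitizable operators it covers more functions. In fact, a single relation with Cayley transform $U$ has such a calculus for some non-zero $q$ precisely when $\sup_{k\in\bb Z}\|r(A)U^k\|<\infty$ for some rational $r\ne0$.

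Several ideas are borrowed. Representing a calculus by measures on a part of the space goes back to Kantorovitz \cite{Kan}, and the averaging in Proposition \ref{growth} is that of Sz.-Nagy \cite{SN}. Localization by Koszul complexes of sheaves is the method of Taylor and Putinar, see \cite{EP}. In particular, Putinar \cite{Pu} constructed a calculus with sections of an analytic space. This corresponds to the case that $I$ annihilates $A$. Two further arguments are needed when it does not. A Radon--Nikod\'ym argument with the syzygies of $I$ replaces the finiteness of the variety. Moreover, localization now produces a module which is in general larger than $\mc K$, and we use a trace pairing to pass from it to $\mc K$.

Section \ref{s2} fixes the notation, and Section \ref{s3} treats weakly definitizing functions. In Section \ref{s4} we introduce $\mc F(I,A)$. The calculus is defined for globally decomposable functions in Section \ref{s5} and is localized in Section \ref{s6}. The last section contains the main theorem, its continuity (Theorem \ref{cont}) and the spectral mapping theorem (Theorem \ref{smt}).

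\section{Rational Functional Calculus for Tuples}\label{s2}

Let $(\mc K,[.,.])$ be a non-zero Krein space. We fix a fundamental symmetry, with scalar product $(.,.)$ and norm $\|.\|$. The Krein space adjoint of $C\in B(\mc K)$ is $C^+$, and $C$ is \emph{nonnegative} if $[Cx,x]\ge0$ for all $x$. The dual of a Banach space $X$ is $X^t$, the bilinear duality is $\langle.,.\rangle$, and $C^t$ is the transpose of $C$. The antilinear bijection $\iota:\mc K\to\mc K^t$, $\iota y=[.,y]$, satisfies $C^t\iota=\iota C^+$.

Throughout, $A=(A_1,\dots,A_n)$ is a tuple of self-adjoint linear relations on $\mc K$ with non-empty resolvent sets and commuting resolvents. We fix non-real points $\mu_k\in\rho(A_k)\cap\bb C$ and put
\[
 c_k(\lambda)=\frac{\lambda-\mu_k}{\lambda-\bar\mu_k},\qquad
 U_k=c_k(A_k)=1+(\bar\mu_k-\mu_k)(A_k-\bar\mu_k)^{-1}.
\]
The $U_k$ are commuting bounded operators with $U_k^+=U_k^{-1}$. Their commutant in $B(\mc K)$ is denoted by $A'$, and the commutant of $A'$ by $A''$.

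We use $z_k=c_k(\lambda_k)$ as coordinates on $(\bb C\cup\{\infty\})^n$. The real points then form the torus $\bb T^n$, and conjugation becomes $z^*=(1/\bar z_1,\dots,1/\bar z_n)$. We put $f^\#(z)=\overline{f(z^*)}$ and call $f$ \emph{real} if $f^\#=f$. Let
\[
 \Omega=(\bb C\setminus\{0\})^n,\qquad \mc P=\bb C[z_1^{\pm1},\dots,z_n^{\pm1}].
\]
For $h=\sum_{k\in\bb Z^n}h_kz^k\in\mc O(\Omega)$ set $h(A)=\sum h_kU^k$. This defines a continuous homomorphism $\mc O(\Omega)\to A''$ with $h^\#(A)=h(A)^+$.

For commuting endomorphisms $d=(d_1,\dots,d_r)$ of a module, sheaf or complex $M$, let $K(d;M)$ be the Koszul complex, i.e.\ the iterated mapping cone of the $d_k$. For a module it has $M\otimes\Lambda^p\bb C^r$ in degree $-p$, and its $H^0$ is $M/\sum d_kM$. We use the following standard facts.
\begin{itemize}
\item Each $d_k$ is null-homotopic on $K(d;M)$.
\item $K(d;.)$ preserves quasi-isomorphisms. In particular, an exact Koszul complex stays exact when further commuting endomorphisms are adjoined.
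\item Multiplying the $d_k$ by automorphisms which commute with $d$ and with each other gives an isomorphic complex. The isomorphism is the identity in degree $0$.
\end{itemize}

The \emph{Taylor spectrum} $\sigma=\sigma(A)$ is the set of all $w$ for which $K(w-U;\mc K)$ is not exact. It is a non-empty compact subset of $\Omega$. It obeys the spectral mapping theorem for holomorphic maps, and it is the same for $U$ and $U^t$; see \cite{Ta1,Ta2,EP}. From $U_k^t\iota=\iota U_k^{-1}$ we get $\sigma^*=\sigma$.

Let $\mc R$ be the algebra of all $p/s$ with $p,s\in\mc P$ and $s$ zero-free on $\sigma$. The \emph{rational functional calculus} is the $*$-homomorphism $p/s\mapsto p(A)s(A)^{-1}$. For $n=1$ it is the one used in \cite{KP}. If the $A_k$ are bounded, then $\mc R$ contains all polynomials in $\lambda$. Every ideal of $\mc R$ is generated by its intersection with $\mc P$, so it suffices to consider ideals of $\mc P$.

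\section{Weakly Definitizing Functions}\label{s3}

\begin{definition}
Let $\mc D$ be the set of all $C\in A'$ such that for each $x\in\mc K$ there is a nonnegative $P\in A'$ with
\begin{equation}\label{weak}
 |[Cx,y]|^2\le[Py,y]\quad\text{for all }y\in\mc K.
\end{equation}
A function $q\in\mc R$ is \emph{weakly definitizing} if $q(A)\in\mc D$. It is \emph{definitizing} if $q(A)$ is nonnegative.
\end{definition}

By the Cauchy--Schwarz inequality, a nonnegative $C\in A'$ satisfies \eqref{weak} with $P=[Cx,x]C$. Hence definitizing functions are weakly definitizing.

\begin{proposition}\label{char}
An operator $C\in A'$ belongs to $\mc D$ if and only if for some constant $M$
\begin{equation}\label{est}
 \|p(A)C\|\le M\sup_{\bb T^n}|p|\quad\text{for all }p\in\mc P.
\end{equation}
In particular, $\mc D$ is a two-sided $*$-ideal of $A'$, and the weakly definitizing functions form a $\#$-invariant ideal of $\mc R$.
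\end{proposition}
\begin{proof}
Assume \eqref{weak}. The function $k\mapsto[U^kPy,y]$ is positive definite on $\bb Z^n$. By the Herglotz--Bochner theorem, $[p(A)Py,y]=\int p\,d\nu$ with a positive measure $\nu$ on $\bb T^n$ of mass $[Py,y]$. Hence
\[
 |[p(A)Cx,y]|^2\le[Pp^\#(A)y,p^\#(A)y]=\int|p|^2\,d\nu\le\|P\|\,\|y\|^2\sup_{\bb T^n}|p|^2 .
\]
The uniform boundedness principle gives \eqref{est}.

Conversely, assume \eqref{est} and fix $x$. Then $p\mapsto p(A)Cx$ extends to a bounded operator $S:C(\bb T^n)\to\mc K$. By the little Grothendieck theorem (see \cite{Pi}), every bounded operator $S$ from $C(\bb T^n)$ into a Hilbert space satisfies $\|Sf\|^2\le\int|f|^2d\nu$ for some finite positive measure $\nu$. So $S$ induces a bounded $T:L^2(\nu)\to\mc K$. It intertwines the unitary multiplication by $z_k$ with $U_k$. Therefore $U_kTT^+U_k^+=TT^+$, i.e.\ $TT^+\in A'$. Since $Cx=T1$, inequality \eqref{weak} holds with $P=\nu(\bb T^n)TT^+$.
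\end{proof}

For $C\in\mc D$ there are unique complex measures $\nu^C_{x,y}$ on $\bb T^n$ with $[p(A)Cx,y]=\int p\,d\nu^C_{x,y}$ for $p\in\mc P$. Their total variation is at most $M\|x\|\|y\|$. For a bounded Borel function $g$ we define $g\diamond C\in B(\mc K)$ by
\[
 [(g\diamond C)x,y]=\int g\,d\nu^C_{x,y}.
\]

\begin{lemma}\label{module}
Let $C\in\mc D$ and $B\in A'$, and let $f,g$ be bounded Borel functions.
\begin{enumerate}[(i)]
\item We have $g\diamond C\in\mc D$, $f\diamond(g\diamond C)=(fg)\diamond C$ and $(g\diamond C)^+=\bar g\diamond C^+$.
\item We have $B(g\diamond C)=g\diamond(BC)$ and $(g\diamond C)B=g\diamond(CB)$. In particular, $C\in A''$ implies $g\diamond C\in A''$.
\item The measures $\nu^C_{x,y}$ are supported in $\sigma\cap\bb T^n$.
\item For $h\in\mc O(\Omega)$ and for $h\in\mc R$ we have $h\diamond C=h(A)C$ and $\nu^{h(A)C}_{x,y}=h\,\nu^C_{x,y}$.
\end{enumerate}
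\end{lemma}
\begin{proof}
The uniqueness of the measures gives
\[
 \nu^{BC}_{x,y}=\nu^C_{x,B^+y},\quad \nu^{CB}_{x,y}=\nu^C_{Bx,y},\quad
 \nu^{C^+}_{x,y}=\overline{\nu^C_{y,x}},\quad \nu^{p(A)C}_{x,y}=p\,\nu^C_{x,y}\quad(p\in\mc P).
\]
This proves (ii), the formula for the adjoint, and $p(A)(g\diamond C)=(pg)\diamond C=(g\diamond C)p(A)$. So $g\diamond C$ lies in $A'$, satisfies \eqref{est}, and has the measures $g\,\nu^C_{x,y}$. This proves (i).

For $w\in\bb T^n\setminus\sigma$, exactness of $K(w-U;\mc K)$ gives a $\gamma$ with $\|x\|\le\gamma\sum_k\|(U_k-w_k)x\|$ for all $x$. Let $N<\infty$ be the supremum of $\|g\diamond C\|$ over all $g$ with $|g|\le1$ which vanish outside the polydisc of radius $\delta$ around $w$. For these $g$,
\[
 \|g\diamond C\|\le\gamma\sum_k\|((z_k-w_k)g)\diamond C\|\le\gamma n\delta N .
\]
Hence $N=0$ for small $\delta$, which is (iii).

For $h\in\mc O(\Omega)$, (iv) follows by Laurent expansion. For $h=p/s\in\mc R$ it follows from $s(A)(h\diamond C)=p(A)C$.
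\end{proof}

If $q$ is weakly definitizing, then $q(A)U^k$, $k\in\bb Z^n$, is bounded by \eqref{est}. Up to a square, the converse holds.

\begin{proposition}\label{growth}
Let $r_1,r_2\in\mc R$ satisfy $\sup_{k\in\bb Z^n}\|r_i(A)U^k\|<\infty$. Then $(r_1r_2)(A)$ is a linear combination of nonnegative operators from $A'$. In particular, $r_1r_2$ is weakly definitizing.
\end{proposition}
\begin{proof}
The operators $C\in A'$ with $\sup_k\|CU^k\|<\infty$ form a linear space which is closed under adjoints. By polarization it suffices to treat $C^+C$ for such $C$. With an invariant mean on $\bb Z^n$, define
\[
 [Px,y]=\LIM_k\,(CU^kx,CU^ky).
\]
Then $P$ is bounded and nonnegative, and $U_j^+PU_j=P$ for all $j$. So $P\in A'$. Averaging $|[C^+Cx,x]|=|[CU^kx,CU^kx]|\le\|CU^kx\|^2$ shows that $P+C^+C$ is nonnegative. Finally, $C^+C=(P+C^+C)-P$.
\end{proof}

\begin{example}\label{ex1}
Let $A$ be multiplication by $t$ on $L^2(-1,1)$ with $[f,g]=\int f\bar g\operatorname{sgn}t\,dt$. The function $\lambda$ is definitizing, and every definitizing function vanishes at $0$. By \eqref{est}, however, the constant $1$ is weakly definitizing.
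\end{example}

\begin{example}\label{ex2}
We construct a bounded operator which is not definitizable and whose weakly definitizing functions are exactly the multiples of $\lambda^2$. Let $n=1$ and $c=c_1$. For $j\ge1$ choose a finitely supported real measure $\rho_j$ on $(2^{-j},2^{1-j}]$ of total variation $1$ such that
\[
 \Big|\int c^k\,d\rho_j\Big|\le2^{-j}\quad\text{for all }k\in\bb Z.
\]
For instance, put masses $\pm1/N$ with Rudin--Shapiro signs at $N$ points whose images under $c$ are equally spaced on an arc. The integrals are then $O(N^{-1/2})$, uniformly in $k$.

The measure $\nu=t\sum_j\rho_j$ is finite. On $\mc K=\bb C\oplus L^2(|\nu|)\oplus\bb C$ put
\[
 [(a,f,b),(a',f',b')]=a\overline{b'}+b\overline{a'}+\int f\overline{f'}\,d\nu,\qquad
 A(a,f,b)=\Big(\int f\,d\nu,\ tf+b,\ 0\Big).
\]
Then $A$ is bounded and self-adjoint, with spectrum in $[0,1]$. For polynomials $r$ in $\lambda$, and by Runge's theorem for rational $r$ with poles off $[0,1]$,
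\[
 Ar(A)(a,f,b)=\Big(\int rf\,d\nu+bL(r),\ r\,(tf+b),\ 0\Big),\qquad
 L(r)=\int\frac{r(t)-r(0)}{t}\,d\nu .
\]
As $|L(c^k)|\le2$, the operators $AU^k$ are uniformly bounded. So $\lambda^2$ is weakly definitizing. If $\lambda$ were weakly definitizing, then $L$ would be bounded on $\mc P$ for the supremum norm. By approximation in $C^1$, the same would hold on the $C^1$-functions supported in $(0,2)$. This is impossible, because $\sum\rho_j$ has infinite total variation. The ideal of weakly definitizing functions is therefore $\lambda^2\mc R$. In particular, the product in Proposition \ref{growth} cannot be replaced by one factor.

Each atom $t$ of $\nu$ is an eigenvalue of $A$, with an eigenvector $x$ satisfying $[x,x]=\nu(\{t\})$. Every $\rho_j$ has atoms of both signs. Hence no rational $q\neq0$ is definitizing.
\end{example}

\begin{example}\label{ex3}
Let $A_0$ be a bounded nonnegative operator on a Krein space $\mc K_0$ with $A_0e_1=e_0\ne0$ and $A_0e_0=0$. On $L^2((0,1),\mc K_0)$ let $A_1$ act as $A_0$, and let $A_2$ be multiplication by $t$. Then $\lambda_1$ is definitizing. For scalar $f$, the vector $U_1^kq(A)(fe_1)$ differs by a bounded sequence from $k\,c_1(0)^{k-1}c_1'(0)\,q(0,t)fe_0$, where $q$ is written in the variables $\lambda$. So every weakly definitizing $q$ vanishes on $\{0\}\times[0,1]$, and no zero-dimensional ideal is available.
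\end{example}

\section{Functions Modulo an Ideal}\label{s4}

From now on $I$ is an ideal of $\mc P$ with $I^\#=I$. We fix real generators $q_1,\dots,q_m$. Let $V\subseteq\Omega$ be their common zero set, and put $Z=V\cap\sigma$.

For a Banach space $X$ let $\mc O^X$ be the sheaf of holomorphic $X$-valued functions on $\Omega$, and let $\mc I^X=\sum_jq_j\mc O^X$. The superscript is omitted for $X=\bb C$. By $\mf m_z$ we denote the maximal ideal of $\mc O_z$. The next lemma is a form of the vector valued Theorem B, cf.\ \cite{Bu,EP}.

\begin{lemma}\label{thmB}
Let $W\subseteq\Omega$ be open and Stein.
\begin{enumerate}[(i)]
\item $\mc O^X$ and $\mc I^X$ have no higher cohomology on $W$, and $\Gamma(W,\mc I^X)=I\mc O(W,X)$.
\item Let $H\in\mc O(W,X)$. If $\ell\circ H\in I\mc O(W)$ for all $\ell$ in a point separating subset of $X^t$, then $H\in I\mc O(W,X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
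By Hilbert's syzygy theorem, $I$ has a finite free resolution over $\mc P$. Since $\mc O_z$ is flat over $\mc P$, Cartan's Theorem B turns it into an exact sequence
\[
 0\to\mc O(W)^{m_r}\to\dots\to\mc O(W)^{m_1}\to\mc O(W)\to N\to0,\qquad N=\mc O(W)/I\mc O(W).
\]
Here $I\mc O(W)=\Gamma(W,\mc I)$ is closed, so all terms are nuclear Fr\'echet spaces. The completed tensor product with $X$ preserves the exactness of such sequences, see \cite[Appendix 1]{EP}. Thus
\[
 0\to\mc O(W,X)^{m_r}\to\dots\to\mc O(W,X)^{m_1}\to\mc O(W,X)\to N\hat\otimes X\to0
\]
is exact. Letting $W$ run through polydiscs, we see that $\mc I^X$ has a finite resolution by the sheaves $(\mc O^X)^{m_i}$. The same tensor argument, applied to the Dolbeault complex, shows that $\mc O^X$ has no higher cohomology on Stein open sets. Now (i) follows by splitting the resolution into short exact sequences.

In (ii), let $u\in N\hat\otimes X$ be the image of $H$. For every continuous functional $\kappa$ on $N$, the vector $(\kappa\otimes1)u$ is annihilated by all the given $\ell$. So it is zero. As $N$ is nuclear, $u=0$.
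\end{proof}

We call a function $G$ with values in $X$ \emph{nuclear} if $G=\sum_{i\in\bb N}g_ix_i$ with scalar Borel functions $g_i$ and $\sum\|g_i\|_\infty\|x_i\|<\infty$. For $X=\bb C$ this just means bounded and Borel measurable. By Taylor expansion, holomorphic functions are locally nuclear.

\begin{definition}\label{class}
Put
\[
 F^X_z=\mc O^X_z/\mf m_z\mc I^X_z\quad(z\in\sigma),\qquad F_z^X=\mc O^X_z/\mc I^X_z\quad(z\in\Omega\setminus\sigma).
\]
For $H\in\mc O(W,X)$ and nuclear functions $G=(G_1,\dots,G_m)$ on an open set $W$, let $H+G\cdot q$ denote the function
\[
 z\mapsto\Big[H+\sum_jG_j(z)\,q_j\Big]_z\in F^X_z .
\]
In this formula $H$ and $q_j$ are germs at $z$, whereas the $G_j(z)$ are constant vectors. The functions which are locally of this form constitute a sheaf $\mc F^X$ on $\Omega$.

By $\mc F(I,A)$ we denote the set of all functions $\phi$ on $\sigma$, with $\phi(z)\in F_z$, which near each point of $\sigma$ agree with some scalar $h+g\cdot q$. The image of $\phi(z)$ in $\mc O_z/\mf m_z=\bb C$ is denoted by $\phi_0(z)$.
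\end{definition}

For $z\in\sigma\setminus Z$ we have $F_z=\bb C$. Near such a point $\phi$ is an arbitrary bounded Borel function. For $n=1$ and $I=q\mc P\ne\{0\}$, the algebra $F_z$ consists of the jets of order $\mf d(z)$, where $\mf d(z)$ is the order of the zero of $q$ at $z$. These are the values used in \cite{KP}.

The basic rule of computation is
\begin{equation}\label{rule}
 [Hq_j]_z=[H(z)q_j]_z\qquad(H\in\mc O^X_z).
\end{equation}
It gives
\begin{equation}\label{prod}
 (h+g\cdot q)(h'+g'\cdot q)=hh'+\Big(hg'+h'g+g\sum_lg_l'q_l\Big)\cdot q .
\end{equation}
In the same way, each bounded bilinear map $X\times Y\to X_1$ induces a pairing $\mc F^X\times\mc F^Y\to\mc F^{X_1}$. Thus $\mc F$ is a sheaf of commutative algebras, $\mc F^X$ is an $\mc F$-module, and holomorphic $B(X)$-valued functions act on $\mc F^X$. The involution $\#$ maps $F_{z^*}$ onto $F_z$. With $\phi^\#(z)=\phi(z^*)^\#$, the set $\mc F(I,A)$ is a $*$-algebra.

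Suppose that $H+G\cdot q$ vanishes on $\sigma$ near $w\in\sigma$. Then the germ of $H$ lies in $\mc I^X_z$ for $z=w$, and hence for all $z$ near $w$. So $H+G\cdot q$ vanishes on a full neighbourhood of $w$. Consequently, sections of the restricted sheaf $\mc F^X|_\sigma$ are the same as functions on $\sigma$ which are locally of the form $H+G\cdot q$. In particular,
\begin{equation}\label{restr}
 \mc F(I,A)=\Gamma(\sigma,\mc F|_\sigma).
\end{equation}

\begin{lemma}\label{acyclic}
The sheaf $\mc F^X$ has no higher cohomology on $\Omega$. Every $\xi\in\Gamma(\Omega,\mc F^X)$ equals $H+G\cdot q$ with $H\in\mc O(\Omega,X)$ and nuclear functions $G_j$ vanishing off $\sigma$.
\end{lemma}
\begin{proof}
Reduction modulo $\mc I^X$ maps $\mc F^X$ onto $\mc O^X/\mc I^X$. By \eqref{rule}, its kernel $\mc N$ consists of the functions which are locally of the form $G\cdot q$. Under pointwise multiplication, $\mc N$ is a module over the sheaf of continuous functions. Hence it is fine. Together with Lemma \ref{thmB} this gives the first assertion.

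As $H^1(\Omega,\mc I^X)=0$, there is an $H\in\mc O(\Omega,X)$ such that $\xi-H$ is a section of $\mc N$. This section vanishes off $\sigma$. Its local representations can be pasted along a finite Borel partition of $\sigma$.
\end{proof}

\section{Functional Calculus for Global Sections}\label{s5}

In this and the next section we assume that $q_1,\dots,q_m$ are weakly definitizing.

\begin{proposition}\label{global}
The formula
\[
 \Psi(h+g\cdot q)=h(A)+\sum_jg_j\diamond q_j(A)\qquad(h\in\mc O(\Omega))
\]
defines a unital $*$-homomorphism $\Psi:\Gamma(\Omega,\mc F)\to A''$.
\end{proposition}
\begin{proof}
By Lemma \ref{acyclic} every global section has the stated form. Assume that $h+g\cdot q=0$. We must show that the right hand side vanishes. All germs of $h$ lie in $\mc I$, so $h=\sum a_jq_j$ with $a_j\in\mc O(\Omega)$. Replace $(h,g)$ by $(0,g+\mathds 1_\sigma a)$. By \eqref{rule} and Lemma \ref{module}, this changes neither the section nor the operator. So we may assume $h=0$.

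Let $s^1,\dots,s^r\in\mc P^m$ generate the module of all $s\in\mc P^m$ with $\sum s_jq_j=0$. For $z\in\sigma$ there are $b_j\in\mf m_z$ with $\sum_j(g_j(z)-b_j)q_j=0$ in $\mc O_z$. By flatness, $(g_j(z)-b_j)_j$ is an $\mc O_z$-linear combination of the $s^l$. Evaluating at $z$ we get
\begin{equation}\label{span}
 g(z)\in\operatorname{span}\{s^1(z),\dots,s^r(z)\}\subseteq\bb C^m\qquad(z\in\sigma).
\end{equation}
Fix $x,y\in\mc K$ and write $\nu^{q_j(A)}_{x,y}=f_j\,\nu$ with one finite positive measure $\nu$ on $\sigma\cap\bb T^n$. From $\sum_js^l_j(A)q_j(A)=0$ and Lemma \ref{module}(iv) we obtain $\sum_js^l_jf_j=0$ $\nu$-a.e., for $l=1,\dots,r$. By \eqref{span}, $\sum_jg_jf_j=0$ $\nu$-a.e. Integration gives $\sum_j[(g_j\diamond q_j(A))x,y]=0$.

So $\Psi$ is well defined. By Lemma \ref{module} it maps into $A''$, respects the involution, and satisfies
\[
 h(A)(g_j\diamond q_j(A))=(hg_j)\diamond q_j(A),\qquad
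 (g_j\diamond q_j(A))(g'_l\diamond q_l(A))=(g_jg_l'q_l)\diamond q_j(A).
\]
Comparison with \eqref{prod} shows that it is multiplicative.
\end{proof}

Next we substitute $A$ into vector valued sections. By Lemma \ref{acyclic} and Laurent expansion, every $\xi\in\Gamma(\Omega,\mc F^X)$ can be written as $\sum_ih_ix_i+(\sum_ig_ix_i)\cdot q$. Here $x_i\in X$ and $h_i\in\mc O(\Omega)$, the $g_i$ are $m$-tuples of Borel functions vanishing off $\sigma$, and
\[
 \sum_i\big(\sup_L|h_i|+\|g_i\|_\infty\big)\|x_i\|<\infty\quad\text{for each compact }L\subseteq\Omega .
\]
We put $\phi_i=h_i+g_i\cdot q$ and call $\xi=\sum\phi_ix_i$ an \emph{expansion}. It satisfies $\sum\|\Psi(\phi_i)\|\|x_i\|<\infty$.

Let $\mc T=\mc K\hat\otimes_\pi\mc K^t$ be the projective tensor product. We consider the following tuples of commuting $\mc F$-linear endomorphisms:
\[
 d=z-U\ \text{ on }\mc F^{\mc K},\qquad d^t=z-U^t\ \text{ on }\mc F^{\mc K^t},\qquad
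 d^\otimes=(z-U\otimes1,\ z-1\otimes U^t)\ \text{ on }\mc F^{\mc T}.
\]
Put
\[
 Q=\Gamma(\Omega,\mc F^{\mc K})\Big/\sum_kd_k\Gamma(\Omega,\mc F^{\mc K}),
\]
and define $Q^t$ and $Q^\otimes$ in the same way from $d^t$ and $d^\otimes$. The pointwise tensor product induces a bilinear map $Q\times Q^t\to Q^\otimes$.

\begin{lemma}\label{eval}
There are linear maps $\epsilon:Q\to\mc K$, $\epsilon^t:Q^t\to\mc K^t$ and $\tau:Q^\otimes\to\bb C$ such that for all expansions
\[
 \epsilon\Big(\sum\phi_ix_i\Big)=\sum\Psi(\phi_i)x_i,\qquad
 \epsilon^t\Big(\sum\psi_ly_l\Big)=\sum\Psi(\psi_l)^ty_l,
\]
and such that $\tau(\xi\otimes\eta)=\langle\epsilon\xi,\epsilon^t\eta\rangle$ for $\xi\in Q$, $\eta\in Q^t$.
\end{lemma}
\begin{proof}
Let $X$ be $\mc K$, $\mc K^t$ or $\mc T$, and let $\beta$ be a bounded bilinear map from $B(\mc K)\times X$ into a Banach space. We claim that $\sum_i\beta(\Psi(\phi_i),x_i)$ depends only on the section $\xi=\sum\phi_ix_i$.

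For $\ell\in X^t$, the operator $\sum\ell(x_i)\Psi(\phi_i)=\Psi(\ell\xi)$ depends only on $\xi$. Hence so does $\sum\beta(\Psi(\phi_i),Rx_i)$ for each finite rank operator $R$ on $X$. On each of the three spaces there is a net of finite rank contractions tending strongly to the identity: take orthogonal projections or their tensor products. Passing to the limit proves the claim.

Now define $\epsilon$, $\epsilon^t$ and $\tau$ on global sections by means of
\[
 \beta(C,x)=Cx,\qquad\beta(C,y)=C^ty,\qquad\beta(C,x\otimes y)=\langle Cx,y\rangle,
\]
respectively. Since $\Psi(z_k\phi)=U_k\Psi(\phi)=\Psi(\phi)U_k$, these maps vanish on the ranges of the components of $d$, $d^t$ and $d^\otimes$. Finally, expansions of $\xi$ and $\eta$ give the expansion $\sum_{i,l}\phi_i\psi_l\,x_i\otimes y_l$ of $\xi\otimes\eta$. Therefore
\[
 \tau(\xi\otimes\eta)=\sum_{i,l}\langle\Psi(\psi_l)\Psi(\phi_i)x_i,y_l\rangle=\langle\epsilon\xi,\epsilon^t\eta\rangle.\qedhere
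\]
\end{proof}

\section{Localization to the Taylor Spectrum}\label{s6}

Theorem B is in general not available on $\sigma$, so we cannot decompose the elements of $\mc F(I,A)$ as in Lemma \ref{acyclic}. Instead we let them act on $Q$. We write $\bb H$ for hypercohomology, see \cite{Go}.

\begin{lemma}\label{local}
Let $\mc L$ be one of the complexes $K(d^t;\mc F^{\mc K^t})$, $K(d^\otimes;\mc F^{\mc T})$ or $K(z-U;\mc F^X)$, where $X$ is a unital left Banach module over $B(\mc K)$. Then the canonical maps
\[
 H^p(\Gamma(\Omega,\mc L))\to\bb H^p(\sigma,\mc L|_\sigma)
\]
are bijective.
\end{lemma}
\begin{proof}
We first show that $\mc L$ is exact off $\sigma$. Let $\partial(z)$ be the differential of $K(z-U;\mc K)$, and let $w\notin\sigma$. An exact complex of Hilbert spaces splits, so $\partial(w)\theta+\theta\partial(w)=1$ for a bounded $\theta$. The function $S(z)=\partial(z)\theta+\theta\partial(z)$ is holomorphic, is invertible near $w$, and commutes with $\partial(z)$. Hence $\theta S(z)^{-1}$ is a contracting homotopy near $w$. It is a matrix of holomorphic $B(\mc K)$-valued functions, so it also contracts $K(z-U;\mc F^X)$.

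The same argument applies to $U^t$ on $\mc K^t$. The complex of $d^\otimes$ arises from the case $X=\mc T$ by adjoining further commuting endomorphisms, so it is exact off $\sigma$ as well.

Let $i:\sigma\to\Omega$ be the closed embedding. By what we have shown, $\mc L\to i_*(\mc L|_\sigma)$ is a quasi-isomorphism. Thus $\bb H^p(\Omega,\mc L)\cong\bb H^p(\sigma,\mc L|_\sigma)$. By Lemma \ref{acyclic}, the left hand side is $H^p(\Gamma(\Omega,\mc L))$.
\end{proof}

By \eqref{restr}, the groups $\bb H^0(\sigma,\mc L|_\sigma)$ are $\mc F(I,A)$-modules. Hence so are $Q$, $Q^t$ and $Q^\otimes$. The restriction of a global section of $\mc F$ acts by ordinary multiplication. Moreover, $\mc F$-linear chain maps between our complexes induce $\mc F(I,A)$-linear maps.

\begin{lemma}\label{duality}
For $\phi\in\mc F(I,A)$, $\xi\in Q$ and $\eta\in Q^t$ we have
\[
 \langle\epsilon(\phi\xi),\epsilon^t\eta\rangle=\langle\epsilon\xi,\epsilon^t(\phi\eta)\rangle .
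\]
\end{lemma}
\begin{proof}
Represent $\eta$ by a global section. Tensoring with it is an $\mc F$-linear map $\mc F^{\mc K}\to\mc F^{\mc T}$ which intertwines $d$ with the first $n$ components of $d^\otimes$. Together with the inclusion $\Lambda\bb C^n\subseteq\Lambda\bb C^{2n}$ it gives a chain map of the Koszul complexes. Hence $(\phi\xi)\otimes\eta=\phi(\xi\otimes\eta)$ in $Q^\otimes$. Using the last $n$ components, we get $\xi\otimes(\phi\eta)=\phi(\xi\otimes\eta)$ in the same way. Now apply $\tau$.
\end{proof}

\begin{lemma}\label{conj}
For $\phi\in\mc F(I,A)$ and $x\in\mc K$ we have $\epsilon^t(\phi^\#\iota x)=\iota\,\epsilon(\phi x)$. Here vectors stand for the classes of constant sections.
\end{lemma}
\begin{proof}
The formula $H^\#(z)=\iota H(z^*)$ induces an antilinear isomorphism $\xi\mapsto\xi^\#$ from $\mc F^{\mc K}$ onto $\mc F^{\mc K^t}$. It covers the homeomorphism $z\mapsto z^*$, which preserves $\sigma$. For local sections we have $(\phi\xi)^\#=\phi^\#\xi^\#$ and
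\[
 (d_k\xi)^\#=\big(z_k^{-1}-(U_k^t)^{-1}\big)\xi^\#=-(z_kU_k^t)^{-1}d_k^t\,\xi^\# .
\]
So $\#$ extends to an isomorphism of the two Koszul complexes. It follows that the induced map $Q\to Q^t$ satisfies $(\phi\xi)^\#=\phi^\#\xi^\#$ for all $\phi\in\mc F(I,A)$. For an expansion $\xi=\sum\phi_ix_i$ we have
\[
 \epsilon^t(\xi^\#)=\sum\Psi(\phi_i^\#)^t\iota x_i=\sum\iota\,\Psi(\phi_i^\#)^+x_i=\iota\,\epsilon\xi .
\]
Apply this to $\xi=\phi x$.
\end{proof}

\section{Functional Calculus for Commuting Self-adjoint Linear Relations}\label{s7}

We can now prove the main result. A supremum over the empty set is understood to be zero.

\begin{theorem}\label{main}
Let $A$ be a tuple of self-adjoint linear relations on a Krein space $\mc K$ with non-empty resolvent sets and commuting resolvents. For a $\#$-invariant ideal $I$ of $\mc P$ the following are equivalent.
\begin{enumerate}[(a)]
\item $I$ is generated by weakly definitizing functions.
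\item The rational functional calculus extends to a homomorphism $\phi\mapsto\phi(A)$ from $\mc F(I,A)$ into $B(\mc K)$, and for each $q\in I$ there is an $M_q$ such that
\[
 \|(gq)(A)\|\le M_q\sup_{\sigma\cap\bb T^n}|g|\quad\text{for all bounded Borel functions $g$ on }\sigma .
\]
\end{enumerate}
In this case $\phi(A)x:=\epsilon(\phi x)$ defines such an extension. It is a $*$-homomorphism from $\mc F(I,A)$ into $A''$. It agrees with Taylor's calculus on the functions $h$ holomorphic near $\sigma$, and
\begin{equation}\label{formula}
 (h+g\cdot q)(A)=h(A)+\sum_jg_j\diamond q_j(A).
\end{equation}
\end{theorem}
\begin{proof}
Assume (b) and take $g=p\in\mc P$. By \eqref{rule}, $gq$ is then the element of $\mc F(I,A)$ given by the Laurent polynomial $pq$. So $q(A)$ satisfies \eqref{est}, and Proposition \ref{char} gives (a).

Assume (a). By Proposition \ref{char} all elements of $I$ are weakly definitizing, so Sections \ref{s5} and \ref{s6} apply. Put $\phi(A)x=\epsilon(\phi x)$. For constant sections, Lemma \ref{duality} reads
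\[
 \langle\phi(A)x,y\rangle=\langle x,\epsilon^t(\phi y)\rangle\qquad(x\in\mc K,\ y\in\mc K^t).
\]
By the closed graph theorem $\phi(A)$ is bounded, and $\phi(A)^ty=\epsilon^t(\phi y)$. We apply Lemma \ref{duality} again, now with arbitrary $\xi$ and constant $\eta$, and obtain
\begin{equation}\label{inter}
 \epsilon(\phi\xi)=\phi(A)\,\epsilon\xi\qquad(\xi\in Q).
\end{equation}
Taking $\xi=\psi x$ gives $(\phi\psi)(A)=\phi(A)\psi(A)$. Lemma \ref{conj} says that $\phi^\#(A)^t\iota=\iota\,\phi(A)$, that is, $\phi^\#(A)^+=\phi(A)$. So we have a $*$-homomorphism.

An operator $B\in A'$ acts on $K(d;\mc F^{\mc K})$ as an $\mc F$-linear chain map. Also $\epsilon B=B\epsilon$, because $\Psi$ maps into $A''$. Hence
\[
 \phi(A)Bx=\epsilon(B(\phi x))=B\phi(A)x,
\]
and $\phi(A)\in A''$.

If $\phi$ is the restriction of a global section, then $\phi(A)$ is the value of $\Psi$ at that section. So our homomorphism agrees with the rational calculus on $\mc P$, and therefore on $\mc R$. For the same reason $(g\cdot q)(A)=\sum g_j\diamond q_j(A)$. This gives \eqref{formula} and, by \eqref{rule} and Lemma \ref{module}(iii), the estimate in (b).

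Finally, let $h$ be holomorphic near $\sigma$, and let $y$ be the image of $x$ under the operator which Taylor's calculus assigns to $h$. By the construction of that calculus, $y$ and $hx$ have the same class in the hypercohomology of $K(z-U;\mc O^{\mc K})$ over a neighbourhood of $\sigma$; see \cite[Section 2.5]{EP}. The chain map induced by $\mc O^{\mc K}\to\mc F^{\mc K}$ shows that $hx=y$ in $Q$. Hence $\epsilon(hx)=y$.
\end{proof}

For the rest of the paper $\phi(A)$ denotes the operator just constructed.

\begin{corollary}
The calculus exists for the ideal generated by any family of real definitizing functions, whatever the dimension of its variety. In particular, it exists for the real and imaginary parts of every bounded normal operator which is definitizable in the sense of \cite{Ka2}.
\end{corollary}

\begin{remark}\label{compare}
Suppose that each point of $Z$ is isolated in $V$. This holds if $I$ is zero-dimensional, and in particular if $n=1$ and $I\ne\{0\}$. Then $Z$ is finite, and $\mc I_w$ contains a power of $\mf m_w$ for $w\in Z$. Given $\phi\in\mc F(I,A)$, Hermite interpolation at $Z$ yields a $p\in\mc P$ such that $\phi-p$ is locally, and hence globally, of the form $g\cdot q$. So the calculus is determined by \eqref{formula}. For $n=1$ and $I=q\mc P$ we see that $\mc F(I,A)$ is the algebra $\mc F(q,A)$ of \cite{KP}.

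For a definitizing $q$, the operators $T\int g\,dE\,T^+$ used in \cite{KP,Ka2} equal $g\diamond q(A)$. Indeed, both are given by measures which agree on $\mc P$. Hence Theorem \ref{main} contains these calculi. Examples \ref{ex1}, \ref{ex2} and \ref{ex3} show that it is more general in three different ways. For general $Z$ we do not assert that the homomorphism in (b) is unique.
\end{remark}

In the next four statements we assume condition (a) of Theorem \ref{main}.

\begin{theorem}\label{cont}
Let $W_1,\dots,W_r\subseteq\Omega$ be open sets covering $\sigma$. There is a constant $M$ such that
\[
 \|\phi(A)\|\le M\max_\alpha\big(\|h_\alpha\|_\infty+\|g_\alpha\|_\infty\big)
\]
whenever $\phi=h_\alpha+g_\alpha\cdot q$ on $W_\alpha\cap\sigma$ with $h_\alpha\in H^\infty(W_\alpha)$, for $\alpha=1,\dots,r$.
\end{theorem}
\begin{proof}
Let $E$ be the space of all $h=(h_\alpha)\in\prod H^\infty(W_\alpha)$ such that the germ of $h_\alpha-h_\beta$ lies in $\mc I_w$ whenever $w\in\sigma\cap W_\alpha\cap W_\beta$. By Krull's theorem $\mc I_w=\bigcap_k(\mc I_w+\mf m_w^k)$, so $E$ is a Banach space. Choose a Borel partition $(\Delta_\alpha)$ of $\sigma$ with $\overline{\Delta_\alpha}\subseteq W_\alpha$, and put $\phi_h(z)=[h_\alpha]_z$ for $z\in\Delta_\alpha$. A function $\phi$ as in the statement equals $\phi_h+(\sum\mathds 1_{\Delta_\alpha}g_\alpha)\cdot q$ with $h\in E$. By \eqref{formula} it suffices to estimate $\phi_h(A)$.

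Define $H_\alpha\in\mc O(W_\alpha,E^t)$ by $H_\alpha(z)h=h_\alpha(z)$. Let $w\in\sigma\cap W_\alpha\cap W_\beta$, and let $D$ run through a sequence of polydiscs shrinking to $w$. The closed subspaces $\{h:h_\alpha-h_\beta\in I\mc O(D)\}$ exhaust $E$. By Baire's theorem one of them equals $E$. Lemma \ref{thmB}(ii) then gives $H_\alpha-H_\beta\in I\mc O(D,E^t)$. In view of \eqref{rule}, the function $\Phi(z)=[H_\alpha]_z$, $z\in\Delta_\alpha$, is therefore a section of $\mc F^{E^t}|_\sigma$. Evaluation at $h\in E$ takes it to $\phi_h$, so $\phi_h\in\mc F(I,A)$.

Fix $x\in\mc K$ and let $X=B(E,\mc K)$. Then $\Phi x$ is a section of $\mc F^X|_\sigma$, and it defines a class in $\bb H^0(\sigma,K(z-U;\mc F^X)|_\sigma)$. By Lemma \ref{local} this class is represented by a global section, with expansion $\sum\phi_iS_i$, say. Evaluation at $h\in E$ is a chain map into $K(d;\mc F^{\mc K})$. Hence $\phi_hx=\sum\phi_i\,S_ih$ in $Q$, and
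\[
 \|\phi_h(A)x\|\le\|h\|\sum_i\|\Psi(\phi_i)\|\,\|S_i\| .
\]
The uniform boundedness principle finishes the proof.
\end{proof}

To locate spectra we need the following local property.

\begin{lemma}\label{koszul}
Let $w\in\sigma$, and let the germ of $\phi\in\mc F(I,A)$ at $w$ lie in $\mf m_w\mc F_w$. Then $\phi(A)$ acts as zero on the cohomology of $K(w-U;\mc K)$. In particular, $\phi(A)$ is not invertible.
\end{lemma}
\begin{proof}
Let $\mc L=K(d;\mc F^{\mc K})$, and let $C$ be the total complex of sections of the Godement resolution of $\mc L|_\sigma$. It is a complex of $\mc F(I,A)$-modules on which the $U_k$ act. The complex $K(w-U;C)$ computes the hypercohomology over $\sigma$ of
\[
 \mc M=K(z-U,\,w-U;\,\mc F^{\mc K}).
\]
On $\mc M$ the maps $z_k-w_k=(z_k-U_k)-(w_k-U_k)$ are null-homotopic. So $\mc M$ is exact off $w$, and its hypercohomology is the cohomology of the stalk $\mc M_w$. The latter is annihilated by $\mf m_w\mc F_w$, and hence by $\phi$.

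By Lemma \ref{local}, $H^0(C)=Q$ and $H^p(C)=0$ for $p>0$. Let $C_0\subseteq C$ consist of the terms of negative degree and the cocycles of degree $0$. This inclusion is a quasi-isomorphism, so $\phi$ also annihilates the cohomology of $K(w-U;C_0)$. The map $\epsilon$ gives a chain map $e:C_0\to\mc K$, where $\mc K$ is placed in degree $0$. It commutes with the $U_k$, and by \eqref{inter} it intertwines $\phi$ with $\phi(A)$. The composition
\[
 K(z-U;\bb C[z]\otimes\mc K)\to\Gamma(\Omega,\mc L)\to C_0\xrightarrow{\ e\ }\mc K
\]
consists of maps commuting with the $U_k$. It is the usual Koszul resolution of the $\bb C[z]$-module $\mc K$, so it is a quasi-isomorphism. Therefore $e$ maps the cohomology of $K(w-U;C_0)$ onto that of $K(w-U;\mc K)$. This proves the first assertion. The second follows because this cohomology is non-zero.
\end{proof}

Call a Borel set $\Delta\subseteq\sigma\setminus Z$ \emph{null} if $\mathds 1_\Delta\diamond q_j(A)=0$ for all $j$. Let $\essran\phi_0$ be the set of all $\zeta\in\bb C$ such that $\{z\in\sigma\setminus Z:|\phi_0(z)-\zeta|<\delta\}$ is non-null for every $\delta>0$. The next result sharpens the inclusion in \cite[Proposition 7.22]{KP} to an equality.

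\begin{theorem}\label{smt}
We have $\sigma\subseteq\bb T^n\cup Z$. For every $\phi\in\mc F(I,A)$ the spectrum of the operator $\phi(A)$ equals
\[
 \phi_0(Z)\cup\essran\phi_0 .
\]
\end{theorem}
\begin{proof}
For $w\in\sigma$ we have $|w^kq_j(w)|\le\|U^kq_j(A)\|$, which is bounded in $k\in\bb Z^n$. This gives the first assertion. For the second it suffices to test the point $0$. Put $\Delta_\delta=\{z\in\sigma\setminus Z:|\phi_0(z)|<\delta\}$.

Suppose that $\phi(A)$ is invertible. By \eqref{rule} and \eqref{formula},
\[
 \mathds 1_{\Delta_\delta}\diamond q_j(A)=\phi(A)^{-k}\big((\phi_0^k\mathds 1_{\Delta_\delta})\diamond q_j(A)\big)\qquad(k\in\bb N).
\]
For $\delta\|\phi(A)^{-1}\|<1$ the right hand side tends to $0$. Thus $0\notin\essran\phi_0$. Assume that $\phi_0(w)=0$ for some $w\in Z$, and write $\phi=h+g\cdot q$ near $w$. Then $h$ and all $q_l$ vanish at $w$. By \eqref{prod} the germ of $\phi^2$ lies in $\mf m_w\mc F_w$, which contradicts Lemma \ref{koszul}.

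Conversely, let $0\notin\phi_0(Z)\cup\essran\phi_0$. The function $\phi_0$ is continuous at each point of the compact set $Z$. So for small $\delta$ the set $\Delta=\Delta_\delta$ is null and its closure misses $Z$. Then $\mathds 1_\Delta=g\cdot q$ with $g_j=\mathds 1_\Delta\bar q_j/\sum_l|q_l|^2$, and Lemma \ref{module}(i) gives $\mathds 1_\Delta(A)=0$. Replacing $\phi$ by $\phi+(1-\phi)\mathds 1_\Delta$, we may assume $\inf_\sigma|\phi_0|>0$. The pointwise inverse of $\phi$ then belongs to $\mc F(I,A)$. This is clear off $Z$, and near a point of $Z$ we have
\[
 (h+g\cdot q)^{-1}=\frac1h-\frac{g}{h\phi_0}\cdot q .
\]
Hence $\phi(A)$ is invertible.
\end{proof}

\begin{corollary}
Let $\Delta\subseteq\sigma$ be a Borel set whose boundary in $\sigma$ misses $Z$. Then $P=\mathds 1_\Delta(A)$ is a projection in $A''$ with $P^+=\mathds 1_{\Delta^*}(A)$. The Taylor spectrum of $U|_{P\mc K}$ is contained in $\overline\Delta$.
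\end{corollary}
\begin{proof}
The function $\mathds 1_\Delta$ is locally constant at the points of $Z$, so it is an idempotent of $\mc F(I,A)$. For $w\in\sigma\setminus\overline\Delta$, the operator $P$ annihilates the cohomology of $K(w-U;\mc K)$ by Lemma \ref{koszul}. For $w\notin\sigma$ this is trivial. In both cases the direct summand $K(w-U;P\mc K)$ is exact.
\end{proof}

We close by describing the single relations which have a calculus of the kind constructed in \cite{KP}. By Example \ref{ex2} they need not be definitizable.

\begin{corollary}
For a self-adjoint linear relation $A$ with $\rho(A)\ne\emptyset$ and Cayley transform $U$ the following are equivalent.
\begin{enumerate}[(i)]
\item There is a real $q\in\mc R\setminus\{0\}$, vanishing on the non-real spectrum, such that the rational calculus extends to a homomorphism $\mc F(q,A)\to B(\mc K)$ for which $g\mapsto(gq)(A)$ is bounded in the supremum norm on $\sigma$.
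\item Some $q\in\mc R\setminus\{0\}$ is weakly definitizing.
\item $\sup_{k\in\bb Z}\|q(A)U^k\|<\infty$ for some $q\in\mc R\setminus\{0\}$.
\item For some $q\in\mc R\setminus\{0\}$, the operator $q(A)$ is a difference of two nonnegative operators from $A'$.
\end{enumerate}
\end{corollary}
\begin{proof}
Assume (i) and take $g=pq$ with $p\in\mc P$. Since $g$ vanishes on $\sigma\setminus\bb T$, the operator $q^2(A)$ satisfies \eqref{est}. This gives (ii). Conversely, (i) follows from (ii) by Theorem \ref{main} and Remark \ref{compare}, applied to $qq^\#$.

By \eqref{est}, (ii) implies (iii). The proof of Proposition \ref{growth} shows that (iii) implies (iv), with $q^\#q$ in place of $q$. Finally, (iv) implies (ii), because $\mc D$ is a linear space containing the nonnegative operators of $A'$.
\end{proof}

\begin{thebibliography}{GGH13}
\bibitem[Bun64]{Bu} L. Bungart, \emph{Holomorphic functions with values in locally convex spaces and applications to integral formulas}, Trans. Amer. Math. Soc. 111 (1964), 317--344.
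\bibitem[DS87]{DS} A. Dijksma and H. S. V. de Snoo, \emph{Symmetric and selfadjoint relations in Krein spaces II}, Ann. Acad. Sci. Fenn. Ser. A I Math. 12 (1987), 199--216.
\bibitem[EP96]{EP} J. Eschmeier and M. Putinar, \emph{Spectral Decompositions and Analytic Sheaves}, Oxford University Press, 1996.
\bibitem[GGH13]{GGH} V. Georgescu, C. G\'erard and D. H\"afner, \emph{Boundary values of resolvents of selfadjoint operators in Krein spaces}, J. Funct. Anal. 265 (2013); arXiv:1211.0791.
\bibitem[God58]{Go} R. Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.
\bibitem[Ish25]{Is} M. Ishikawa, \emph{Joint Functional Calculus for Definitizable Tuples of Self-Adjoint Krein Space Operators}, Diploma thesis, TU Wien, 2025.
\bibitem[Jon81]{Jo} P. Jonas, \emph{On the functional calculus and the spectral function for definitizable operators in Krein space}, Beitr\"age Anal. 16 (1981), 121--135.
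\bibitem[Kal16]{Ka1} M. Kaltenb\"ack, \emph{Spectral theorem for definitizable normal linear operators on Krein spaces}, Integral Equations Operator Theory 85 (2016); arXiv:1503.02263.
\bibitem[Kal17]{Ka2} M. Kaltenb\"ack, \emph{Definitizability of normal operators on Krein spaces and their functional calculus}, Integral Equations Operator Theory 87 (2017), 461--490; arXiv:1601.03873.
\bibitem[KP15]{KP} M. Kaltenb\"ack and R. Pruckner, \emph{Functional calculus for definitizable self-adjoint linear relations on Krein spaces}, Integral Equations Operator Theory 83 (2015); arXiv:1502.03222.
\bibitem[KS20]{KS} M. Kaltenb\"ack and N. Skrepek, \emph{Joint functional calculus for definitizable self-adjoint operators on Krein spaces}, Integral Equations Operator Theory 92 (2020).
\bibitem[Kan66]{Kan} S. Kantorovitz, \emph{The semi-simplicity manifold of arbitrary operators}, Trans. Amer. Math. Soc. 123 (1966), 241--252.
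\bibitem[Lan82]{La} H. Langer, \emph{Spectral functions of definitizable operators in Krein spaces}, Lecture Notes in Math. 948, Springer, 1982, 1--46.
\bibitem[Pis12]{Pi} G. Pisier, \emph{Grothendieck's theorem, past and present}, Bull. Amer. Math. Soc. 49 (2012), 237--323.
\bibitem[Put80]{Pu} M. Putinar, \emph{Functional calculus with sections of an analytic space}, J. Operator Theory 4 (1980), 297--306.
\bibitem[SzN47]{SN} B. Sz.-Nagy, \emph{On uniformly bounded linear transformations in Hilbert space}, Acta Sci. Math. (Szeged) 11 (1947), 152--157.
\bibitem[Tay70a]{Ta1} J. L. Taylor, \emph{A joint spectrum for several commuting operators}, J. Funct. Anal. 6 (1970), 172--191.
\bibitem[Tay70b]{Ta2} J. L. Taylor, \emph{The analytic-functional calculus for several commuting operators}, Acta Math. 125 (1970), 1--38.
\end{thebibliography}

\end{document}
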